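\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Garsia--Haiman modules with several holes]{Garsia--Haiman modules with several holes\\ and subschemes meeting a line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalization of the $n!$ conjecture was proposed by Aval in 2002. One removes $k$ cells, in all possible ways, from the shadow of a given cell in a partition of $n+k$. The derivatives of the resulting determinants should span a space of dimension $\binom sk n!$, where $s$ is the size of the shadow. We prove this for every partition and every number of holes when the given cell is adjacent to the corner of the diagram. The dimension is first expressed as the rank of a self-adjoint multiplication operator on the Procesi bundle. This rank is then shown to depend only on the length of the intersection of a subscheme of the plane with a line. We also compute a graded character, and we prove the conjecture when the shadow is a row or a column, or when at most one of its cells is kept. The conjecture is not settled here for a general cell.
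\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice diagram determinants and Aval's conjecture}

We identify a cell $(a,b)\in\mathbb N^2$ with the monomial $x^ay^b$, and a partition $\mu$ with the set of cells such that $a<\mu_{b+1}$. To a set $D$ of $n$ cells are attached the determinant
\begin{equation}
\Delta_D=\det\big(x_i^{a}y_i^{b}\big)_{1\le i\le n,\ (a,b)\in D}
\end{equation}
and the space $M_D$ spanned by its partial derivatives of all orders. The symmetric group $\fS_n$ acts on $M_D$ by permuting the pairs $(x_i,y_i)$. When $D$ is a partition, $M_D$ is the module of Garsia and Haiman \cite{GH}. By Haiman's $n!$ theorem \cite{Hai}, it is then a copy of the regular representation.

Partitions with one hole were studied in \cite{BBGHT}, and Aval \cite{Av} treated an arbitrary number of holes as follows. Let $\mu$ be a partition of $N=n+k$, with $n\ge1$. The \emph{shadow} of a cell $(a,b)\in\mu$ is
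\[
S=\{(a',b')\in\mu \;:\; a'\ge a,\ b'\ge b\},\qquad s=|S|.
\]
For $k\le s$, set
\begin{equation}
M^k_{a,b}=\sum_{H\subseteq S,\ |H|=k}M_{\mu\setminus H}.
\end{equation}
Aval proved that
\begin{equation}\label{upper}
\dim M^k_{a,b}\le\binom sk\, n!
\end{equation}
and conjectured that this bound is always attained.

\begin{conjecture}[\cite{Av}]\label{conj}
We have $\dim M^k_{a,b}=\binom sk\,n!$.
\end{conjecture}

For $k=0$, and also for $(a,b)=(0,0)$, this reduces to the $n!$ theorem (see Proposition \ref{transl}). The analogue in one set of variables is proved in \cite{Av}. The case $k=1$ goes back to \cite{BBGHT}. It is tied to the $N!/k$ conjecture of \cite{BG}, which is the subject of the recent articles \cite{GKSX,KM}. That conjecture concerns diagrams obtained by removing a single corner, and those articles are not used below.

\subsection{The main result: an arbitrary number of holes}

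\begin{theorem}\label{main}
The module $M^k_{a,b}$ is a direct sum of $\binom sk$ copies of the regular representation of $\fS_n$ in each of the following cases:
\begin{enumerate}
\item $(a,b)=(1,0)$ or $(a,b)=(0,1)$, with $\mu$ and $k$ arbitrary;
\item the shadow $S$ lies in a single row or in a single column;
\item $k\ge s-1$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds in these cases.
\end{theorem}

The substance of the theorem is case (1). There the shadow can be a partition of any shape, and any number of its cells can be removed. We know of no earlier result of this kind for a cell other than the corner. For instance, if $\mu=(4,3,2)$ and $k=3$, the twenty spaces $M_{\mu\setminus H}$ attached to the cell $(1,0)$ span a space of dimension $20\cdot 6!$. Cases (2) and (3) follow more directly from the $n!$ theorem and \eqref{upper}.

We fall short of the full conjecture. The step that is missing for a general cell is identified in Section \ref{rest}.

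\subsection{A key relationship: the connection with the Procesi bundle}

Let $H_N$ be the Hilbert scheme of $N$ points in $\C^2$, and let $\cP$ be its Procesi bundle. The fiber $\cP_Z$ at a subscheme $Z$ is a quotient of $\C[x_1,y_1,\dots,x_N,y_N]$ of dimension $N!$. Case (1) is the specialization to monomial subschemes of the following statement.

\begin{theorem}\label{rank}
Let $Z\in H_N$, and let $s$ be the rank of multiplication by $x$ on $\cO_Z$. For $n+k=N$, the space $x_1\cdots x_k\,\cP_Z$ is a direct sum of $\binom sk$ copies of the regular representation of $\fS_k\times \fS_n$.
\end{theorem}

This is clear when $Z$ is reduced. The difficulty is to show that the rank of $x_1\cdots x_k$ does not drop when points collide. Two facts are combined for this. The first is the strong form of Haiman's polygraph theorem, which gives a lower bound on the depth of the cokernel. The second is that multiplication operators on $\cP$ are self-adjoint. Because of this symmetry, a depth equal to half of the dimension is enough to make the cokernel free. This use of local duality is modeled on an argument of Hartshorne and Ogus \cite{HO}.

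\subsection{Organization of the article}

In Section \ref{holes}, the space $M^k_{a,b}$ is described by a multiplication operator. Section \ref{review} collects the results of Haiman that we need. Theorem \ref{rank} and case (1) of Theorem \ref{main} are proved in Section \ref{line}. The other two cases, and a graded refinement of case (1), are obtained in Section \ref{thin}. Section \ref{rest} discusses the remaining cells.

\section{Holes and multiplication operators}\label{holes}

Let $A=\C[x,y]$ and $\cS_N=\C[x_1,y_1,\dots,x_N,y_N]$. We write $p_i=(x_i,y_i)$, and we let $f(\partial)$ be the constant coefficient differential operator attached to a polynomial $f$. Set
\[
R_\mu=\cS_N/\{f \,:\, f(\partial)\Delta_\mu=0\}.
\]
The group $\fS_k$ will permute $p_1,\dots,p_k$, while $\fS_n$ will permute $p_{k+1},\dots,p_N$. We denote by $\cS_n$ the polynomial ring in these last $n$ pairs, and we regard $M=M^k_{a,b}$ as a subspace of it.

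Let $M^\perp=\{f\in\cS_n : f(\partial)M=0\}$. Since $M$ is stable under differentiation, $\cS_n/M^\perp$ is the dual of $M$. The two are thus isomorphic as bigraded $\fS_n$-modules.

\begin{proposition}\label{transl}
Let $m=x^ay^b$ and $u=m(p_1)\cdots m(p_k)$. Multiplication by $u$ induces an isomorphism of $\fS_n$-modules
\[
\cS_n/M^\perp\;\cong\;(uR_\mu)^{\fS_k}.
\]
\end{proposition}

\begin{proof}
The Laplace expansion of $\Delta_\mu$ along its first $k$ rows gives
\[
u(\partial)\Delta_\mu=\sum_{H\subseteq S,\ |H|=k}c_H\,\Delta_{H-(a,b)}(p_1,\dots,p_k)\,\Delta_{\mu\setminus H}(p_{k+1},\dots,p_N),
\]
with all $c_H\neq0$. The determinants $\Delta_{H-(a,b)}$ are linearly independent. Hence $f\in\cS_n$ lies in $M^\perp$ if and only if $uf=0$ in $R_\mu$.

Since $u$ is $\fS_k$-invariant, we have $(uR_\mu)^{\fS_k}=uR_\mu^{\fS_k}$. It remains to check that $\cS_n$ maps onto $R_\mu^{\fS_k}$. By Weyl's theorem, $\cS_N^{\fS_k}$ is generated over $\cS_n$ by the sums $\sum_{i\le k}x_i^dy_i^e$ with $d+e>0$. The full sums $\sum_{i\le N}x_i^dy_i^e$ vanish in $R_\mu$, so the partial sums are congruent to elements of $\cS_n$.
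\end{proof}

\section{The Procesi bundle and polygraphs}\label{review}

All the results of this section are from \cite{Hai}.

\subsection{The isospectral Hilbert scheme}

Let $J\subset\cS_N$ be the ideal generated by the alternating polynomials. Its zero set is the locus where two of the points $p_i$ coincide. The isospectral Hilbert scheme is the blowup
\[
X_N=\operatorname{Proj}\bigoplus_{d\ge0}J^d .
\]
It is also the reduced fiber product of $H_N$ and $(\C^2)^N$ over the symmetric power of $\C^2$. Let $\rho:X_N\to H_N$ be the projection and $\cP=\rho_*\cO_{X_N}$. Let $B$ be the tautological bundle, with fiber $\cO_Z$ at $Z$. Finally, let $I_\mu\subset A$ be the ideal spanned by the monomials outside $\mu$. We need the following facts \cite[Sect.~3]{Hai}.

\begin{enumerate}
\item[(H1)] The variety $X_N$ is irreducible and Cohen--Macaulay, and $\rho$ is finite and flat of degree $N!$. Each fiber of $\cP$ carries the regular representation, and the fiber at $I_\mu$ is $R_\mu$.

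\item[(H2)] The bundle $\cP$ is a quotient of $\cO_{H_N}\otimes\cS_N$. It has a perfect pairing $\cP\otimes\cP\to\bigwedge^NB$. This pairing sends $f\otimes g$ to the image of the antisymmetrization $\Alt(fg)\in\bigwedge^NA$.

\item[(H3)] If $Z=Z_1\sqcup Z_2$, with $Z_1$ of length $N_1$, then $\cP_Z=\bigoplus_T\cP_{Z_1}\otimes\cP_{Z_2}$. The sum is over the $N_1$-element subsets $T\subseteq\{1,\dots,N\}$. In the summand indexed by $T$, the $p_i$ with $i\in T$ act on the first factor and the others act on the second.
\end{enumerate}

The pairing in (H2) depends only on the product $fg$. It is therefore symmetric, and every multiplication operator is self-adjoint.

\subsection{Polygraphs}

For a function $f:\{1,\dots,l\}\to\{1,\dots,N\}$, let
\[
W_f=\{(p_1,\dots,p_N,p_{f(1)},\dots,p_{f(l)})\}\subset(\C^2)^{N+l}.
\]
The polygraph is the reduced union of all the $W_f$. Its coordinate ring is denoted $R(N,l)$. Let $I(c,r)\subset R(N,l)$ be the ideal of the reduced locus on which at least $c$ of the coordinates $x_1,\dots,x_r$ vanish. In the notation of \cite{Hai}, this is $I(c,r,0)$. Write $\C[\by]=\C[y_1,\dots,y_N]$.

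The strong form of the polygraph theorem \cite[Sect.~4]{Hai} contains the following statement.

\begin{enumerate}
\item[(H4)] The ring $R(N,l)$ is a free $\C[\by]$-module. It has a basis such that each of the ideals $I(c,r)$ is spanned by a subset of this basis.
\end{enumerate}

Now take $l=dN$. Let $G=\fS_N^{\,d}$ permute the last $l$ points within $d$ blocks of size $N$, and let $f_0$ be the identity on each block. We will also use the following fact \cite[Sect.~3.8]{Hai}.

\begin{enumerate}
\item[(H5)] Restriction to $W_{f_0}\cong(\C^2)^N$ is an isomorphism of $\cS_N$-modules from the $G$-alternating part of $R(N,dN)$ onto $J^d$.
\end{enumerate}

\section{Subschemes meeting a line}\label{line}

\subsection{The strata}

Fix $c$ and $s$ with $c+s=N$. Let $W\subset H_N$ be the reduced, locally closed set of subschemes $Z$ such that $\dim\cO_Z/x\cO_Z=c$. It is closed in the open set $U$ on which this dimension is at most $c$. The next lemma uses the standard construction of a basic double link.

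\begin{lemma}\label{strata}
The variety $W$ is smooth and irreducible, of dimension $2N-c$. Reduced subschemes are dense in it.
\end{lemma}

\begin{proof}
Let $U'\subseteq H_s$ be the nonempty open set of ideals $I'$ such that $A/(I',x)$ has dimension at most $c$. Let $W'$ be the scheme of triples $(I',g,\beta)$, where $I'\in U'$, $g\in\C[y]$ is monic of degree $c$, $\beta\in A/I'$, and
\begin{equation}\label{link}
g(y)+x\beta=0\quad\text{in } A/I'.
\end{equation}
For $I'\in U'$, the monomials $1,y,\dots,y^{c-1}$ span $A/(I',x)$. Thus \eqref{link} is an affine-linear system of rank $s$ in $s+c$ unknowns. It follows that $W'$ is an affine bundle of rank $c$ over $U'$. By Fogarty's theorem, $W'$ is smooth and irreducible of dimension $2s+c=2N-c$.

Given such a triple, lift $\beta$ to $\tilde\beta\in A$ and set
\[
I=xI'+(g+x\tilde\beta).
\]
This ideal does not depend on the lift. Since $g$ is not a zero divisor modulo $x$, we have $(I:x)=I'$, and hence an exact sequence
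\[
0\longrightarrow A/I'\xrightarrow{\ x\ }A/I\longrightarrow\C[y]/(g)\longrightarrow0.
\]
The same holds over any base ring, because $g$ is monic. We obtain a morphism $W'\to W$.

Conversely, multiplication by $x$ has constant rank on $B|_W$, so its image and cokernel are vector bundles. The image defines $I'=(I:x)$. The characteristic polynomial of $y$ on the cokernel defines $g$. Then $\beta\in A/I'$ is determined by $x\beta=-g$ in $A/I$. This gives the inverse morphism.

Finally, the open set of reduced subschemes in $W$ is nonempty, hence dense.
\end{proof}

\subsection{Flatness of the cokernel}

Assume that $c\ge1$ and $k\ge1$. Let $u=x_1\cdots x_k$ and
\begin{equation}
\cC=\cP|_W\big/u\,\cP|_W .
\end{equation}
This is a sheaf on $W$, with an action of $\cS_N$.

\begin{proposition}\label{flat}
The sheaf $\cC$ is flat over $\C[\by]$.
\end{proposition}

\begin{proof}
Let $\fa(c,r)\subset\cS_N$ be the ideal of the locus on which at least $c$ of $x_1,\dots,x_r$ vanish.

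A $G$-alternating element of $R(N,dN)$ vanishes on $W_f$ unless $f$ is bijective on each block. In that case, it agrees up to sign with its restriction to $W_{f_0}$. The isomorphism (H5) therefore sends the alternating part of $I(c,r)$ onto $J^d\cap\fa(c,r)$.

By (H4), the quotient of $R(N,dN)$ by $I(c,N)+I(1,k)$ is free over $\C[\by]$. Its alternating part is a direct summand, so that
\begin{equation}\label{Qd}
J^d\big/\big(J^d\cap\fa(c,N)+J^d\cap\fa(1,k)\big)
\end{equation}
is flat over $\C[\by]$ for every $d$.

The homogeneous ideal $\bigoplus_dJ^d\cap\fa(c,N)$ defines in $X_N$ the reduced strict transform $Y$ of the zero set of $\fa(c,N)$. In the same way, $\fa(1,k)=(u)$ gives the reduced strict transform $Y'$ of the hypersurface $u=0$. By \eqref{Qd}, the scheme $Y\cap Y'$ is flat over $\C[\by]$. It remains to identify $Y$ and $Y'$.

The locus in $X_N$ where two points coincide is a divisor. Each of its components is stable under the translations of the plane, so none of them lies in $\{u=0\}$. Every component of the divisor $\{u=0\}$ thus meets the locus of distinct points, where this divisor is reduced. Being Cohen--Macaulay, it is reduced everywhere. Hence $Y'$ is the scheme defined by $u$.

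Next, $\rho^{-1}(W)$ is finite and flat over $W$, and it is \'etale over the reduced subschemes. By Lemma \ref{strata}, it is reduced, and configurations of distinct points are dense in it. These are exactly the configurations with $c$ points on the line $x=0$. Hence $Y\cap\rho^{-1}(U)=\rho^{-1}(W)$ as schemes.

We conclude that $\cC$ is the restriction of $\rho_*\cO_{Y\cap Y'}$ to $U$.
\end{proof}

\subsection{A criterion for self-adjoint operators}

We refer to \cite{BH} for depth and local duality.

\begin{lemma}\label{half}
Let $(R,\fm)$ be a regular local ring of dimension $d$, and let $F$ be a finite free module with a perfect symmetric pairing. Let $u$ be a self-adjoint endomorphism of $F$. Suppose that $C=F/uF$ is free at every prime other than $\fm$, and that
\[
\depth C\ge\max(1,d/2).
\]
Then $C$ is free.
\end{lemma}

\begin{proof}
Suppose that it is not. Then $\delta=\depth C$ is smaller than $d$, and $E=uF$ has depth $\delta+1\ge2$.

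The formula $(uf,ug)\mapsto\langle uf,g\rangle$ defines a pairing on $E$, hence a map $\vartheta:E\to E^*$. The operator $u$ factors as
\begin{equation}\label{factor}
F\twoheadrightarrow E\xrightarrow{\ \vartheta\ }E^*\hookrightarrow F^*\cong F.
\end{equation}
Away from $\fm$, the module $E$ is a direct summand of $F$. There $\vartheta$ is a split injection between free modules of the same rank, hence an isomorphism. Since $E$ and $E^*$ both have depth at least $2$, the map $\vartheta$ is an isomorphism.

If $E$ is free, the first map in \eqref{factor} splits, and so does its dual $E^*\to F^*$. Then $C$ is free, contrary to our assumption. Thus $E$ is not free, and $2\le\delta+1\le d-1$.

Because $E$ is locally free on the punctured spectrum, we have
\[
\Ext^j_R(E,R)\cong H^{j+1}_\fm(E^*)\qquad\text{for }1\le j\le d-2.
\]
By local duality, $H_\fm^{\delta+1}(E)\ne0$ implies $\Ext^{d-\delta-1}_R(E,R)\neq0$. Therefore
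\[
H^{d-\delta}_\fm(E)\cong H^{d-\delta}_\fm(E^*)\ne0.
\]
This forces $d-\delta\ge\delta+1$, which contradicts $\delta\ge d/2$.
\end{proof}

\subsection{Constancy of the rank}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $r(N,s,k)$ be the number of bijections from $\{1,\dots,N\}$ onto an $N$-element set with $s$ marked elements that send $1,\dots,k$ to marked elements. Thus $r(N,s,k)=\binom sk\,k!\,n!$. We first show, by induction on $N$, that $u=x_1\cdots x_k$ has rank $r(N,s,k)$ on $\cP_Z$. By symmetry, the same will then hold for any product of $k$ distinct $x_i$'s.

The claim is trivial if $N=1$ or $k=0$. It is also trivial if $c=N-s$ vanishes, since $u$ is then invertible. We thus suppose that $N\ge2$ and $c,k\ge1$.

Suppose that $Z=Z_1\sqcup Z_2$, with $Z_i$ of length $N_i>0$ and with $x$ of rank $s_i$ on $\cO_{Z_i}$. Then $s=s_1+s_2$. By (H3) and the induction hypothesis, the rank of $u$ is
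\[
\sum_Tr(N_1,s_1,k_T)\;r(N_2,s_2,k-k_T),\qquad k_T=|T\cap\{1,\dots,k\}|.
\]
This equals $r(N,s,k)$, as one sees by sorting the bijections according to the preimage $T$ of the first $N_1$ elements. In particular, $r(N,s,k)$ is the generic rank of $u$ on $W$.

Let $\Sigma\subset W$ be the closed set on which the rank is smaller. It is the locus where $\cC$ is not locally free, and we have just seen that it consists of subschemes supported at a single point. Suppose that $\Sigma$ is nonempty. Let $\fp$ be the generic point of one of its components, and let $R=\cO_{W,\fp}$. By Lemma \ref{strata}, $R$ is a regular local ring.

The translations $y\mapsto y+\text{const}$ preserve each component of $\Sigma$ and have no fixed point. Each component therefore has dimension at least $1$, so that
\begin{equation}\label{dimR}
\dim R\le 2N-c-1\le 2N-2.
\end{equation}

On the other hand, the $N-1$ functions
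\[
y_1-y_2,\quad y_2-y_3,\quad\dots,\quad y_{N-1}-y_N
\]
vanish at every point of $X_N$ above $\fp$. By Proposition \ref{flat}, they form a regular sequence on $\cC_\fp$. Since $\rho$ is finite, this gives
\begin{equation}\label{depthC}
\depth_R\cC_\fp\ge N-1.
\end{equation}

By (H2), the operator $u$ is self-adjoint on $(\cP|_W)_\fp$. By the choice of $\fp$, its cokernel $\cC_\fp$ is free away from the maximal ideal. In view of \eqref{dimR} and \eqref{depthC}, Lemma \ref{half} shows that $\cC_\fp$ is free. This is a contradiction, so $\Sigma$ is empty and the rank is as claimed.

It follows that $u\,\cP|_W$ is an $\fS_k\times\fS_n$-equivariant subbundle of $\cP|_W$, with fibers $u\cP_Z$. Since $W$ is connected, all these fibers carry the same representation. For $Z$ reduced, $u\cP_Z$ is the space of functions on the orderings of $Z$ whose first $k$ points are off the line $x=0$. The group $\fS_k\times\fS_n$ acts freely on these orderings, with $\binom sk$ orbits.
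\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
By the symmetry between $x$ and $y$, we can take $(a,b)=(1,0)$. The rank of $x$ on $A/I_\mu$ is the size $s$ of the shadow. By (H1) and Theorem \ref{rank}, the module $x_1\cdots x_kR_\mu$ consists of $\binom sk$ copies of the regular representation of $\fS_k\times\fS_n$. We take $\fS_k$-invariants and apply Proposition \ref{transl}.
\end{proof}

\section{Thin shadows and a graded character}\label{thin}

\subsection{A lower bound from Artinian families}

We return to an arbitrary cell $(a,b)$, with $m=x^ay^b$ and $M=M^k_{a,b}$.

\begin{lemma}\label{artin}
Let $\Lambda$ be a finite-dimensional local $\C$-algebra. Let $Q$ be a quotient algebra of $\Lambda\otimes A/I_\mu$ that is free of rank $n$ over $\Lambda$. Suppose that
\begin{enumerate}
\item[(a)] the $\Lambda$-module $mQ$ is generated by $s-k$ elements;
\item[(b)] the $\C$-algebra $\Lambda$ is generated by the traces of the elements of $A$ acting on $Q$.
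\end{enumerate}
Then $\cS_n/M^\perp$ has a quotient consisting of $\dim\Lambda$ copies of the regular representation of $\fS_n$.
\end{lemma}

\begin{proof}
The algebra $Q$ defines a $\Lambda$-point of $H_n$. Let $\cP_\Lambda$ be the pullback of the Procesi bundle of $H_n$. It is a quotient of $\Lambda\otimes\cS_n$, and by (H1) it consists of $\dim\Lambda$ copies of the regular representation.

For $f\in A$, the sum $\sum_if(p_i)$ equals the trace of $f$ on $B$. Indeed, this holds on a dense open subset of $X_n$. Condition (b) thus implies that $\cS_n\to\cP_\Lambda$ is onto. It remains to show that $M^\perp$ maps to zero.

Let $f\in M^\perp$ and $g\in\cS_n$, and write $\Alt(fg)=\sum_Dc_D\Delta_D$. The coefficient $c_D$ is proportional to the constant term of $(fg)(\partial)\Delta_D$. It therefore vanishes when $\mu\setminus S\subseteq D\subseteq\mu$.

Every other $\Delta_D$ has zero image in $\bigwedge^n_\Lambda Q$. If $D\not\subseteq\mu$, one of its monomials is zero in $Q$. If $D\subseteq\mu$ does not contain $\mu\setminus S$, then more than $s-k$ of its monomials lie in $mQ$, and their exterior product vanishes by (a).

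Hence $f$ is orthogonal to all of $\cP_\Lambda$. By (H2), its image is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases (2) and (3)]
By \eqref{upper} and Lemma \ref{artin}, it suffices to find a pair $(\Lambda,Q)$ with $\dim\Lambda=\binom sk$.

Suppose that $S$ is a row; the case of a column is symmetric. Then $m(A/I_\mu)\cong\C[x]/(x^s)$, with $y$ acting by zero. Let $\Lambda$ be the universal algebra over which $x^s=gg'$, with $g$ and $g'$ monic of degrees $s-k$ and $k$. This is the cohomology ring of a Grassmannian. It has dimension $\binom sk$ and is generated by the coefficients of $g$.

Let $Q$ be the quotient of $\Lambda\otimes A/I_\mu$ by $m\,g(x)$. Then
\[
mQ\cong\Lambda[x]/(g),\qquad Q/mQ=\Lambda\otimes A/(I_\mu,m).
\]
Thus $Q$ is free of rank $n$ and (a) holds. The traces of $x,x^2,\dots$ are the power sums of the roots of $g$, which gives (b).

If $k=s-1$, take $\Lambda=A/(I_\mu:m)$, which has dimension $s$. Let $\xi,\eta\in\Lambda$ be the classes of $x$ and $y$. Let $Q$ be the quotient of $\Lambda\otimes A/I_\mu$ by $m(x-\xi)$ and $m(y-\eta)$. Then $mQ\cong\Lambda$, and the traces of $x$ and $y$ are $\xi$ and $\eta$.

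If $k=s$, take $\Lambda=\C$ and $Q=A/(I_\mu,m)$.
\end{proof}

\subsection{The grading by the degree in $x$}

Let $F_r(q)$ be the graded Frobenius characteristic of the coinvariant algebra of $\fS_r$. This is the modified Macdonald polynomial $\widetilde H_{(r)}$.

\begin{corollary}
Let $\mu$ have $c$ rows. The Frobenius characteristic of $M^k_{1,0}$, graded by the degree in the $x$ variables, is
\begin{equation}
\sum_{k_1+\dots+k_c=k}\ \prod_{i=1}^c\genfrac{[}{]}{0pt}{}{\mu_i-1}{k_i}_q\,F_{\mu_i-k_i}(q),
\end{equation}
where $0\le k_i\le\mu_i-1$.
\end{corollary}

\begin{proof}
Suppose first that $c=1$. By the previous proof, $\cS_n/M^\perp\cong\cP_\Lambda$. This is a graded free $\Lambda$-module whose fiber is the coinvariant algebra. The Hilbert series of $\Lambda$ is the $q$-binomial coefficient, so the formula holds.

In general, choose distinct numbers $\beta_1,\dots,\beta_c$. Let $Z$ be the disjoint union of the subschemes $\{x^{\mu_i}=0,\ y=\beta_i\}$. Scaling $y$ gives a family in $W$ that joins $Z$ to $I_\mu$. Each member of this family is fixed by the scalings of $x$.

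The graded character of the vector bundle $(x_1\cdots x_k\,\cP|_W)^{\fS_k}$ is therefore the same at $I_\mu$ and at $Z$. At $Z$, it is computed by (H3) from the case of one row. Here $k_i$ is the number of indices among $1,\dots,k$ that are assigned to the $i$th subscheme. We conclude by Proposition \ref{transl}.
\end{proof}

\section{The remaining cells}\label{rest}

Proposition \ref{transl} and Lemma \ref{half} apply to every cell, since every multiplication operator on $\cP$ is self-adjoint. The hypothesis $m=x$ enters in Lemma \ref{strata} and, more seriously, in the depth estimate \eqref{depthC}. That estimate comes from (H4), which is a statement about points lying on a line. For a general cell, the line is replaced by the singular or nonreduced curve $x^ay^b=0$. We have not been able to prove the corresponding depth estimate, and we leave Conjecture \ref{conj} open outside the cases listed in Theorem \ref{main}.

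\end{document}
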